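\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand\thesection{\Roman{section}}
\renewcommand\thesubsection{\thesection.\arabic{subsection}}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\sln}{\mathfrak{sl}_n}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\begin{center}
{\Large\bf Boundary elliptic Gaudin models\\[2mm] and the solutions of their KZ equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Knizhnik-Zamolodchikov equations of the boundary $XYZ$ and $\Z_n$ elliptic Gaudin models are solved. For any number of sites, any non-critical level and generic unconstrained boundary couplings, all solutions are expressed by Euler-type integrals, and the monodromy is shown to be irreducible. The integrals are obtained from a many-body Euler transform.
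\end{abstract}

\section{Introduction}

Gaudin magnets \cite{Gau} are integrable spin systems in which every pair of sites interacts. The $XYZ$ magnet was diagonalized by Sklyanin and Takebe \cite{ST}, and reflecting boundaries were brought in by Hikami \cite{Hik}. Gould, Zhang and Zhao \cite{GZZ} treated elliptic magnets with boundaries, both of face type and of $XYZ$ type. Yang, Sasaki and Zhang \cite{YSZ} extended the latter to Belavin's $\Z_n$ model.

To a Gaudin magnet one associates a system of Knizhnik-Zamolodchikov (KZ) equations \cite{KZ}. Integral solutions are known in the rational case \cite{SV} and in the periodic elliptic cases \cite{FV,BLP}. In \cite{GZZ} such solutions were given for the face-type boundary equations, with the boundary parameter sent to infinity. The KZ equations of the boundary $XYZ$ magnet were not treated there. Recently Matushko, Mostovskii and Zotov \cite{MMZ} constructed flat boundary KZ equations for the $\Z_n$ model, with a constant reflection and four free couplings. We know of no previous integral formula for their solutions. The usual route to such formulas is the off-shell Bethe ansatz, which needs conditions on the parameters. In \cite{YSZ}, for instance, the two $K$-matrices are tied to each other and $n$ must divide the number $N$ of sites.

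Here we solve the vertex-type boundary KZ equations without such conditions. Our reflection matrices include the generic eight-vertex $K$-matrix and those of \cite{GZZ,YSZ,MMZ}. For each of them we find all boundary terms compatible with integrability. When the couplings avoid an explicit countable set of hyperplanes, we obtain all $n^N$ solutions as integrals, for every $N$ and every $\kappa\ne0$. At most $(n-1)N(N+1)/2$ integrations are needed. For the $XYZ$ magnet and the magnet of \cite{YSZ} the answer is the single formula (\ref{final}).

The method is a many-body form of Katz's reduction of rigid local systems \cite{Katz,DR}. Its algebraic side is known. The rational equations that we meet are those of Etingof, Gan and Oblomkov \cite{EGO}, and the operation that lowers $n$ is Gan's reflection functor \cite{Gan}. Our main step is to realize this functor on solutions by an integral transform. Haraoka \cite{Har} and Hiroe \cite{Hir} have extended Katz's operation to several variables by means of Euler and Selberg-type integrals. Our kernel differs in taking values in the group algebra of $S_N$. It solves the KZ equations in a Deligne category, for which integral formulas were given in \cite{EMVZ}. The recursion that we derive for it is analogous to the one found by Fateev and Litvinov \cite{FL} for Liouville correlators with three generic fields, and the transform is related to fractional powers of Dunkl operators \cite{Ros}.

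Section II describes the $r$-matrix and the reflection matrices. In section III we set up the boundary Gaudin magnets and their KZ equations, and bring them to rational form. Section IV contains the main theorem and its proof. The formulas for the $XYZ$ and $\Z_n$ magnets are written out in section V, and section VI is a summary.

\section{Elliptic $r$-matrix and reflection matrices}

\subsection{Belavin's $r$-matrix and frames}

Let $V=\C^n$ with $n\ge2$, and let $\Lambda=\Z+\tau\Z$. Fix $g,h\in GL(V)$ with $gh=\omega hg$, where $\omega$ is a primitive $n$-th root of unity. Put $\Omega=P-1/n$, where $P$ is the permutation of $V\otimes V$. Belavin's $r$-matrix \cite{Bel} is the unique meromorphic $\sln\otimes\sln$-valued function whose poles are simple and lie on $\Lambda$, and which obeys
\begin{equation}
\mathop{\rm res}_{u=0}r(u)=\Omega,\quad r(u+1)=g_1r(u)g_1^{-1},\quad r(u+\tau)=h_1r(u)h_1^{-1}.
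\end{equation}
It satisfies $r_{21}(u)=-r_{12}(-u)$. For $n=2$ it is the $XYZ$ $r$-matrix.

We call an entire $n\times n$ matrix function $G(u)$ with $\det G\not\equiv0$ a {\em frame} if it has the following three properties.
\begin{itemize}
\item[(a)] $G(u+1)=f_1(u)gG(u)$ and $G(u+\tau)=f_2(u)hG(u)$, where $f_1,f_2$ are entire scalar functions without zeros.
\item[(b)] The poles of $G^{-1}$ are simple and lie among points $\xi_1,\dots,\xi_m$ modulo $\Lambda$, where $\xi_k\not\equiv\pm\xi_l$ for $k\ne l$.
\item[(c)] The dimensions $d_k$ of the spaces $U_k=\ker G(\xi_k)$ satisfy
\begin{equation}
\sum_{k=1}^m d_k(n-d_k)=n^2-1.\label{num}
\end{equation}
\end{itemize}
The reflection matrix of the frame is
\begin{equation}
K(u)=G(u)G(-u)^{-1}.
\end{equation}

Let $\fp_k\subset\sln$ be the stabilizer of $U_k$. Its orthogonal complement for the trace form is $\fn_k=\{X: XV\subset U_k,\ XU_k=0\}$, of dimension $d_k(n-d_k)$. For any frame we have
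\begin{equation}
\sln=\fn_1\oplus\cdots\oplus\fn_m.\label{rigid}
\end{equation}
Indeed, the residue of $G^{-1}$ at $\xi_k$ has its image in $U_k$. So if $X$ lies in every $\fp_k$, then $GXG^{-1}$ is entire. By (a) it is a constant commuting with $g$ and $h$, hence $X=0$. Thus the $\fn_k$ span $\sln$, and the sum is direct by (\ref{num}).

Conversely, any subspaces obeying (\ref{rigid}) and any points as in (b) come from a frame. To see this we use the well-known link between $r(u)$ and simple vector bundles \cite{Pol}. Let $\mathcal F$ be the bundle on $\C/\Lambda$ whose sections are $V$-valued functions with at most simple poles at the $\xi_k$ and residues in $U_k$. An endomorphism of $\mathcal F$ is an elliptic matrix function with simple poles and residues in the $\fn_k$. The residues add up to zero, so they all vanish. The endomorphism is then a constant preserving all $U_k$, that is, a scalar. By Atiyah's classification \cite{Ati}, such a bundle has coprime rank and degree and has multipliers as in (a), with $\omega=\exp(\pm2\pi i\sum_kd_k/n)$ for a fixed choice of sign. The matrix of the inclusion of the trivial bundle in $\mathcal F$ is the required frame.

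\subsection{Examples}

\noindent{\bf (i) The $\Z_n$ case with $n+1$ parameters.}

Let $\theta=\theta_1,\theta_2,\theta_3,\theta_4$ be the Jacobi theta functions of $\Lambda$, and let
$\theta^{(a)}(u)=\sum_{s\in\Z+1/2-a/n}e^{\pi in\tau s^2+2\pi is(u+1/2)}$.
For $1\le a,j\le n$ put
\begin{equation}
G_{aj}(u)=\theta^{(a)}\Big(u+n\xi_j-\sum_{k=1}^{n+1}\xi_k+\frac{n-1}{2}\Big)\,\theta(u-\xi_j).\label{frame}
\end{equation}
The multipliers do not depend on $j$, so (a) holds. The first factor is the vertex-face intertwiner, whose determinant is a non-zero multiple of $\theta(u-\xi_{n+1})$ \cite{Has}. Hence $G$ is a frame with $m=n+1$ and all $d_k=1$. Its reflection matrix is the one of \cite{FHLS} used in \cite{YSZ}.

\vskip.1in
\noindent{\bf (ii) The $XYZ$ case.}

Take $n=2$ in (\ref{frame}), so that $g=\sigma^z$ and $h=\sigma^x$. Write
$$\hat K(u)=G(u)\,{\rm adj}\,G(-u)=F_1+F_2\sigma^z+F_3\sigma^y+F_4\sigma^x.$$
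By (a), $F_a$ has the multipliers of $\theta_a^3$. Since ${\rm adj}\,\hat K(u)=\hat K(-u)$, the function $F_1$ is even and the other three are odd. This forces $F_a=c_a\prod_{b\ne a}\theta_b$, so
\begin{equation}
K(u)\propto\frac{c_1}{\theta_1(u)}+\frac{c_2\sigma^z}{\theta_2(u)}+\frac{c_3\sigma^y}{\theta_3(u)}+\frac{c_4\sigma^x}{\theta_4(u)},\label{IK}
\end{equation}
which is the general eight-vertex $K$-matrix \cite{IK}.

Conversely, for any $c_a$ the determinant of $\hat K$ is a multiple of a product $\prod_{k=1}^3\theta(u-\xi_k)\theta(u+\xi_k)$. Its values at the half-periods determine the $c_a^2$ up to a common factor. All choices of signs are reached by replacing $G(u)$ with $\sigma^{x,y,z}G(u)$ and $G(-u)$. So every matrix (\ref{IK}) with $\xi_k\not\equiv\pm\xi_l$ comes from a frame. The diagonal $K$-matrix of \cite{GZZ} has $c_3=c_4=0$. In that case two of the $\xi_k$ are half-periods and the third is free.

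\vskip.1in
\noindent{\bf (iii) The constant reflection.}

Let $m=4$, $d_1=d_2=d_3=\lfloor n/2\rfloor$ and $\sum d_k=2n-1$. Then (\ref{num}) holds. Four generic subspaces of these dimensions are preserved only by scalars \cite{GP}, so they satisfy (\ref{rigid}). Together with their annihilators they give frames for both values $\omega=e^{\pm2\pi i/n}$.

Take for the $\xi_k$ the four half-periods. Then $K^{\pm1}$ are entire, $K(u+1)\propto gK(u)g$ and $K(u+\tau)\propto hK(u)h$. Conjugation by $K$ is entire and $n\Lambda$-periodic, hence constant. It follows that $K\propto g^ah^bJ$, where $J$ is the involution with $JgJ\propto g^{-1}$ and $JhJ\propto h^{-1}$. A shift of the argument of $G$ by $1/2$ or $\tau/2$ multiplies $K$ by $g^{-1}$ or $h^{-1}$. We can therefore arrange that $K\propto J$, which is the reflection of \cite{MMZ}.

\section{Boundary Gaudin magnets and KZ equations}

\subsection{Hamiltonians and rational form}

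Choose an even elliptic function $z(u)$ of order two which is finite at the $\xi_k$. The numbers $a_k=z(\xi_k)$ are distinct. By (\ref{rigid}) we can write $\Omega=\sum_k\Omega_k$ with $\Omega_k\in\fn_k\otimes\sln$. Put
\begin{equation}
\rho_{12}(z,y)=\frac{\Omega}{z-y}-\sum_{k=1}^m\frac{\Omega_k}{z-a_k}.
\end{equation}
Then we have the identity
\begin{multline}
r_{12}(u-v)+K_1(u)r_{21}(u+v)K_1(u)^{-1}\\
=z'(u)\,G_1(u)G_2(v)\,\rho_{12}(z(u),z(v))\,G_2(v)^{-1}G_1(u)^{-1}.\label{gauge}
\end{multline}
To prove it, consider $R(u)=G_1(u)^{-1}G_2(v)^{-1}r_{12}(u-v)G_2(v)G_1(u)$. This function is elliptic with simple poles. Its residue at $v$ is $\Omega$. Its residue at $\xi_k$ lies in $\fn_k\otimes\sln$, and so equals $-\Omega_k$. In terms of the Weierstrass function,
$$R(u)-R(-u)=\sum_k\Omega_k\big[\zeta(u-v)+\zeta(u+v)-\zeta(u-\xi_k)-\zeta(u+\xi_k)\big].$$
The bracket is the logarithmic derivative of $(z(u)-z(v))/(z(u)-a_k)$, and (\ref{gauge}) follows.

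Fix $\kappa\ne0$ and put $\nu=1/\kappa$. Given couplings $\alpha_1,\dots,\alpha_m$, there are by (\ref{rigid}) unique matrices $A_k$ such that $A_kV\subset U_k$, $A_k=\alpha_k$ on $U_k$, and $\sum_kA_k$ is a scalar. The boundary Gaudin Hamiltonians on $V^{\otimes N}$ are
\begin{gather}
H_j=\sum_{l\ne j}\Big[r_{jl}(u_j-u_l)+K_j(u_j)r_{lj}(u_j+u_l)K_j(u_j)^{-1}\Big]+C_j(u_j),\label{ham}\\
C(u)=\kappa z'(u)\sum_{k=1}^m\frac{G(u)A_kG(u)^{-1}}{z(u)-a_k}.\label{bterm}
\end{gather}
The boundary KZ equations are
\begin{equation}
\kappa\frac{\partial\Psi^b}{\partial u_j}=\Big(H_j+\kappa\,G_j'(u_j)G_j(u_j)^{-1}\Big)\Psi^b,\qquad j=1,\dots,N.\label{bkz}
\end{equation}
The extra term $\kappa G'G^{-1}$ makes them compatible for a non-constant $K$, so no limit of the boundary parameters is needed.

With $z_j=z(u_j)$, substitute
\begin{equation}
\Psi^b(u)=\prod_{i<j}(z_i-z_j)^{-\nu/n}\,G_1(u_1)\cdots G_N(u_N)\,\Psi(z).\label{subst}
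\end{equation}
By (\ref{gauge}), the equations (\ref{bkz}) become
\begin{equation}
\nabla_i\Psi=\sum_{k=1}^m\frac{Y_{ik}}{z_i-a_k}\Psi,\qquad
\nabla_i=\frac{\partial}{\partial z_i}-\nu\sum_{j\ne i}\frac{s_{ij}}{z_i-z_j}.\label{kz}
\end{equation}
Here $s_{ij}\in S_N$ is a transposition and $Y_{ik}=A_k^{(i)}-\nu\sum_{j\ne i}\Omega_k^{(ij)}$.

\subsection{Integrability}

Define $\lambda$ by
\begin{equation}
n\lambda=\sum_kd_k\alpha_k+\nu(N-1).\label{fuchs}
\end{equation}
The operators $Y_{ik}$ satisfy
\begin{gather}
\sum_kY_{ik}=\lambda-\nu\sum_{j\ne i}s_{ij},\qquad Y_{ik}(Y_{ik}-\alpha_k)=0,\label{R1}\\
[Y_{ik},\,Y_{jl}+\nu\delta_{kl}s_{ij}]=0\qquad(i\ne j).\label{R2}
\end{gather}
The relations (\ref{R2}) are the infinitesimal braid relations. They imply that the $H_j$ commute and that (\ref{kz}) and (\ref{bkz}) are flat.

The relations (\ref{R1}) are immediate from the definitions. For (\ref{R2}) we use equivariant functions, in the spirit of \cite{ELOR,Mon}. A basis of $U_k$ is an $n\times d_k$ matrix $\iota_k$. By (\ref{rigid}), the group $SL(V)\times\prod_kGL(d_k)$ acts locally simply transitively near the point $(\iota_1,\dots,\iota_m)$. Evaluation at this point therefore identifies $V^{\otimes N}$ with the space of germs $f$ obeying
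$$f(x\iota_1x_1,\dots,x\iota_mx_m)=\prod_k(\det x_k)^{\beta_k}\,x^{\otimes N}f(\iota_1,\dots,\iota_m).$$
On these germs consider $Y'_{ik}=-\nu(\iota_k\partial_k)^{(i)}$, where $(\partial_k)_{ca}=\partial/\partial(\iota_k)_{ac}$. This is $\nu$ times the $\mathfrak{gl}_n$ Casimir tensor between the $i$-th site and the functions of $\iota_k$, so the $Y'_{ik}$ satisfy (\ref{R2}). As a matrix in the $i$-th site, $Y'_{ik}$ has its image in $U_k$ and equals $-\nu(\beta_k+n-d_k)$ on $U_k$. We choose $\beta_k$ so that this number is $\alpha_k$. Invariance under $SL(V)$ shows that $\sum_kY'_{ik}+\nu\sum_{j\ne i}s_{ij}$ is a scalar. By (\ref{rigid}) these properties force $Y'_{ik}=Y_{ik}$.

\subsection{The general boundary term}

For $N\ge2$, the functions (\ref{bterm}) are, up to a scalar function, the only meromorphic one-body terms for which the $H_j$ commute. They are also the only ones for which (\ref{bkz}) is flat. In particular, up to scalars and normalization, (\ref{ham}) contains the vertex-type boundary magnets of \cite{GZZ,YSZ}, and (\ref{bkz}) contains the equations of \cite{MMZ} at fixed $\tau$.

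To prove this, write a traceless change of $C(u)$ locally as $z'GD(z)G^{-1}$. In both problems the condition on $D$ is
$$[\rho_{12}(z,y),D_2(y)]=[\rho_{21}(y,z),D_1(z)].$$
Let $\sln=\bigoplus_k\fm_k$, with $\fm_k=\bigcap_{l\ne k}\fp_l$, be the decomposition dual to (\ref{rigid}). Pairing the condition with $X\otimes X'\in\fm_k\otimes\fm_l$ shows that
$$(z-a_k)(z-a_l)\,{\rm tr}\big(D(z)[X,X']\big)$$
is constant. Hence $D$ is rational and $D=O(z^{-2})$ at infinity. Moreover ${\rm tr}(D[f,\tilde f])$ is a polynomial whenever $f$ and $\tilde f$ belong to
$$\bigoplus_k(z-a_k)\fm_k[z]=\{f\in\sln[z]: f(a_k)\in\fp_k\mbox{ for all }k\}.$$
Taking $\tilde f(a_k)=0$ and using $[\fp_k,\sln]=\sln$, we see that the pole of $D$ at $a_k$ is at most simple. The residue is orthogonal to $[\fp_k,\fp_k]$, so it preserves $U_k$ and acts by scalars on $U_k$ and $V/U_k$. The residues add up to zero. Thus $D$ amounts to a change of the $\alpha_k$.

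\section{Solutions of the KZ equations}

From now on the couplings are generic in the following sense:
\begin{equation}
\sum_kc_k\alpha_k\notin\Q+\Q\nu\qquad\mbox{for all non-zero }(c_1,\dots,c_m)\in\Q^m.\label{gen}
\end{equation}

\subsection{Lowering $n$}

Let $n\ge1$ and $d_k$ be integers obeying (\ref{num}). By a {\em system of type} $(n;d_k;\alpha_k)$ we mean a non-zero finite-dimensional $S_N$-module $M$ with operators $Y_{ik}$ such that $wY_{ik}w^{-1}=Y_{w(i)k}$ for $w\in S_N$, and such that (\ref{fuchs})--(\ref{R2}) and (\ref{gen}) hold. Each system has its flat equations (\ref{kz}).

The trace of the first relation (\ref{R1}), together with (\ref{gen}), gives ${\rm rank}\,Y_{ik}=(d_k/n)\dim M$. In particular $0\le d_k\le n$. If $n=1$, then $Y_{ik}=d_k\alpha_k$, and (\ref{R1}) gives $s_{ij}=1$. The solutions are then
\begin{equation}
\prod_{i<j}(z_i-z_j)^\nu\prod_{i,k}(z_i-a_k)^{d_k\alpha_k}\,v,\qquad v\in M.\label{elem}
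\end{equation}

We reduce any system to this case by two operations. The first is the {\em shift} $Y_{ik}\to Y_{ik}-\alpha_k$ for one value of $k$. It replaces $(d_k,\alpha_k)$ by $(n-d_k,-\alpha_k)$ and multiplies the solutions by $\prod_i(z_i-a_k)^{-\alpha_k}$.

The second is the {\em reflection} \cite{Gan}. For $n\ge2$ it produces a system $M^\flat$ with the same $d_k$ and with
\begin{equation}
n^\flat=\sum_kd_k-n,\qquad\alpha_k^\flat=\alpha_k-\lambda,\qquad\lambda^\flat=-\lambda.\label{flat}
\end{equation}
These data again obey (\ref{num}) and (\ref{fuchs}). By (\ref{num}) we have $n^2-1\le(n-1)\sum d_k$, so $n^\flat\ge1$. Hence $\lambda$ and the $\alpha_k$ can be recovered rationally from the $\alpha_k^\flat$ and $\nu$, and (\ref{gen}) is preserved. After shifts we may assume $d_k\le n/2$ for all $k$. Then (\ref{num}) gives $\sum d_k<2n$, that is, $n^\flat<n$. So at most $n-1$ reflections lead to $n=1$.

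We give the construction of $M^\flat$ in full, because its relations are needed below. It uses the following remark. Let $X_1,\dots,X_N$ be $S_N$-equivariant operators with $[X_j,X_i]=-\epsilon(X_j-X_i)s_{ij}$, and put $X_i^I=X_i+\epsilon\sum_{l\in I}s_{il}$. Since $[s_{jl},s_{il}]=(s_{il}-s_{jl})s_{ij}$, the $X_i^I$ with $i\notin I$ obey the same relation. Equivalently,
\begin{equation}
X_j^{I\cup\{i\}}X_i^I=X_i^{I\cup\{j\}}X_j^I\qquad(i,j\notin I).\label{aux}
\end{equation}

For $S\subset\{1,\dots,N\}$ and $\bk=(k_j)_{j\in S}\in\{1,\dots,m\}^S$ put
$$M_\bk=\bigcap_{j\in S}{\rm im}\,Y_{jk_j}\subset M,\qquad M_S=\bigoplus_\bk M_\bk,\qquad M_\emptyset=M.$$
The group $S_N$ acts on the direct sum of all the $M_S$. For $i\in S$, let $\pi_{ik}$ be the projection on the summands with $k_i=k$, and let $b_i:M_S\to M_{S\setminus\{i\}}$ be the sum of the natural inclusions. For $i\notin S$, let $p_i:M_S\to M_{S\cup\{i\}}$ send $v\in M_\bk$ to the vector whose component with $k_i=k$ is
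$$\Big(Y_{ik}+\nu\sum_{j\in S,\ k_j=k}s_{ij}\Big)v.$$
This is well defined, since the operator in brackets commutes with each $Y_{jk_j}$ and maps $v$ into ${\rm im}\,Y_{ik}$.

All these maps are $S_N$-equivariant. The $b_i$ commute with each other, and so do the $p_i$, by (\ref{R2}) and (\ref{aux}) with $\epsilon=\nu$. Both $p_i$ and $b_i$ commute with $\pi_{jk}$ for $j\ne i$. On $M_S$ the definitions and (\ref{R1}) give the relations of \cite{GG}:
\begin{align}
b_ip_j-p_jb_i&=\nu s_{ij}&&(i\in S,\ j\notin S),\label{Q1}\\
b_ip_i&=\lambda-\nu\sum_{j\notin S,\ j\ne i}s_{ij}&&(i\notin S),\label{Q2}\\
\pi_{ik}p_ib_i\pi_{ik}&=\Big(\alpha_k+\nu\sum_{j\in S,\ j\ne i}s_{ij}\pi_{jk}\Big)\pi_{ik}&&(i\in S).\label{Q3}
\end{align}
We call any collection of spaces and maps with these properties a {\em family}. In any family the operators $Y_{ik}=b_i\pi_{ik}p_i$ on $M_\emptyset$ satisfy (\ref{R1}), by (\ref{Q2}) and (\ref{Q3}). They also satisfy (\ref{R2}), because (\ref{Q1}) gives
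$$Y_{ik}Y_{jl}=b_ib_j\pi_{ik}\pi_{jl}p_ip_j-\nu\delta_{kl}Y_{ik}s_{ij}.$$

Now let $W=M_{\{1,\dots,N\}}$, and let $X_i=p_ib_i$ on $W$. From (\ref{Q1}) and (\ref{Q2}) we get
\begin{equation}
b_iX_i=\lambda b_i,\qquad b_j(X_i-\nu s_{ij})=p_ib_ib_j\quad(j\ne i).\label{bX}
\end{equation}
Applying $p_j$ to the second equation shows that $[X_j,X_i]=\nu(X_j-X_i)s_{ij}$. Define
\begin{equation}
M_S^\flat=\bigcap_{j\notin S}\ker b_j\subset W,\qquad
b_i^\flat=X_i-\lambda-\nu\sum_{j\notin S}s_{ij}\quad\mbox{on }M^\flat_S.\label{refl}
\end{equation}
Let $p_i^\flat$ be the inclusion, and keep the same $\pi_{ik}$. By (\ref{bX}), $b_i^\flat$ maps $M_S^\flat$ into $M^\flat_{S\setminus\{i\}}$. The $b_i^\flat$ commute by (\ref{aux}) with $\epsilon=-\nu$. The relations (\ref{Q1}) and (\ref{Q2}), with the parameters (\ref{flat}), can be read off from (\ref{refl}). The relation (\ref{Q3}) follows from (\ref{refl}) and the old relation (\ref{Q3}) on $W$. So we have a new family, and we put $M^\flat=M^\flat_\emptyset$.

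It remains to check that $M^\flat\ne0$. A sum $\sum_{j\in I}s_{ij}$ has integer eigenvalues. So by (\ref{gen}) and (\ref{Q2}) each $p_i$ is injective, and $W\ne0$. For the same reason (\ref{Q3}) shows that $b_i^\flat$ is non-zero on every non-zero $M_S^\flat$ with $i\in S$. Descending from $W$ we get $M^\flat\ne0$.

Explicitly, a vector of $M^\flat$ is an array of vectors $v_\bk\in M_\bk$, $\bk\in\{1,\dots,m\}^N$, whose sum over any one index $k_i$ vanishes.

\subsection{The kernel}

Let $Q=\sum_{w\in S_N}Q_w(z;y)\,w$ be a function of $z_1,\dots,z_N,y_1,\dots,y_N$ with values in $\C[S_N]$. Define $\nabla_i^z$ and $\nabla_j^y$ as in (\ref{kz}), with the transpositions acting from the left in $\nabla^z$ and from the right in $\nabla^y$. The kernel equations with exponent $\mu$ are
\begin{equation}
(\nabla_i^zQ)_w=-(\nabla_j^yQ)_w=\frac{1}{z_i-y_j}\Big(\mu Q_w-\nu\sum_{l\ne j}Q_{ws_{jl}}\Big),\qquad i=w(j).\label{ker}
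\end{equation}

Suppose first that $\ell=-\mu/\nu$ is a large integer. Then (\ref{ker}) are the $\mathfrak{gl}_\ell$ KZ equations $\partial_xQ=\nu\sum_{x'\ne x}\Theta_{xx'}Q/(x-x')$, where $\Theta$ is the Casimir tensor. The points $z_i$ carry $\C^\ell$, the points $y_j$ carry its dual, and $w$ is the invariant which contracts each $y_j$ with $z_{w(j)}$. The matrices $\Theta_{xx'}$ are polynomial in $\ell$. Therefore (\ref{ker}) is flat for all $\mu$, and $\nu\sum_{x'\ne x}\Theta_{xx'}=\mu$.

The same argument gives the spectrum of the sum $\Gamma_i$ of the $\nu\Theta_{xx'}$ over all pairs of points among $z_1,y_1,\dots,z_i,y_i$. On the $\mathfrak{gl}_\ell$-module labelled by two partitions of $s$, the Casimir element equals $2s\ell$ plus twice the sum of their contents. So every eigenvalue of $\Gamma_i$ other than $i\mu$ lies in $(i-s)\mu+\nu\Z$ with $1\le s\le i$. The unit $e\in S_N$ satisfies $\Gamma_ie=i\mu e$.

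We assume $\mu\notin\Q+\Q\nu$ and establish three properties of (\ref{ker}).

\vskip.1in
\noindent{\bf (i) A distinguished solution.}

Put $q_i=z_i/z_{i+1}$ for $i<N$, $q_N=z_N$ and $\eta_i=y_i/z_i$. There is a solution
\begin{equation}
Q^\mu=\prod_{i=1}^N(z_i-y_i)^\mu\,\tilde Q(q,\eta),\qquad\tilde Q(0,\eta)=e,\label{nest}
\end{equation}
with $\tilde Q$ holomorphic and single-valued near $\{q=0\}\times(\C^\times)^N$.

Indeed, the equations in the variables $q_i$ have logarithmic poles, with residues $\Gamma_i$ at $q=0$, and their coefficients are holomorphic in $\eta\in(\C^\times)^N$. No eigenvalue of $\Gamma_i$ exceeds $i\mu$ by a positive integer. The Frobenius method thus gives a unique solution (\ref{nest}) of these equations. At $q=0$ the equation in $\eta_j$ has the coefficient
$$\frac{\nu\Theta_{z_jy_j}}{\eta_j-1}+\frac{\nu}{\eta_j}\sum_{i<j}(\Theta_{z_iy_j}+\Theta_{y_iy_j}),$$
which acts on $e$ by $\mu/(\eta_j-1)$. By flatness, the error in this equation is a Frobenius solution with zero leading term, so it vanishes.

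Up to a constant, $Q^\mu$ is the only solution which near $y=z$ is $\prod(z_i-y_i)^\mu$ times a holomorphic function. The reason is that $\nu\Theta_{z_iy_i}$ has eigenvalues $0$ and $\mu$, and its $\mu$-eigenspace is spanned by the $w$ fixing $i$. Such a solution is therefore determined by its leading coefficient at one point, and this coefficient lies in $\C e$.

\vskip.1in
\noindent{\bf (ii) The shift property.}

Let $T_i$ and $\cA_i$ be constant equivariant operators on an $S_N$-module, and let $\phi(y)$ take values in this module. Put $F(z)=\oint Q(z;y)\phi(y)\,d^Ny$, where $Q$ solves (\ref{ker}) and all $Q_w\phi$ are single-valued on the closed cycle of integration. Then
\begin{equation}
(y_i-T_i)\nabla_i\phi=(\cA_i-1)\phi\ \ \forall i\quad\Longrightarrow\quad(z_i-T_i)\nabla_iF=(\cA_i+\mu)F\ \ \forall i.\label{shift}
\end{equation}

To see this, let $Q_{ij}=\sum_{w(j)=i}Q_ww$, so that $Q_{ij}T_j=T_iQ_{ij}$ and $Q_{ij}\cA_j=\cA_iQ_{ij}$. For any $\phi$ we have
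\begin{multline}
(z_i-T_i)(\nabla_i^zQ)\phi=(\mu+1)Q\phi+\sum_jQ_{ij}(y_j-T_j)\nabla_j\phi\\
-\sum_j\frac{\partial}{\partial y_j}\big[(y_j-T_i)Q_{ij}\phi\big].\label{parts}
\end{multline}
Indeed, the derivatives of $\phi$ cancel on the right. For $w(j)=i$ the remaining coefficient of $w\phi$ is
$$\mu Q_w-\nu\sum_{l\ne j}Q_{ws_{jl}}-(y_j-T_i)(\nabla_j^yQ)_w,$$
which by (\ref{ker}) equals $(z_i-T_i)(\nabla_i^zQ)_w$. Integrating (\ref{parts}) gives (\ref{shift}). Adding a common scalar to the $T_i$ in (\ref{parts}) also gives
\begin{equation}
\nabla_iF=\sum_j\oint Q_{ij}\nabla_j\phi\,d^Ny.\label{comm}
\end{equation}

\vskip.1in
\noindent{\bf (iii) An integral formula.}

Define $E=\sum_wE_ww$ by
\begin{equation}
E_w(t;y)=\frac{\prod_{i<j}(t_i-t_j)^\nu(y_i-y_j)^\nu}{\prod_{i,j}(t_i-y_j)^\nu}\prod_{j=1}^N\frac1{t_{w(j)}-y_j}.
\end{equation}
Write $Q_N^\mu$ for (\ref{nest}), so that $Q_1^\mu=(z_1-y_1)^\mu$. For $y$ near $z$ we have
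\begin{multline}
Q_N^\mu(z;y)={\rm const}\prod_{j=1}^N(z_N-y_j)^{\mu+\nu+1}\prod_{i<N}(z_N-z_i)^{-\nu}\\
\times\oint\prod_{i<N}\frac{dt_i}{(z_N-t_i)^{\mu+1}}\;Q_{N-1}^{\mu+\nu}(z_1,\dots,z_{N-1};t)\,E(t,z_N;y).\label{rec}
\end{multline}
Here $t=(t_1,\dots,t_{N-1})$, and $t_i$ runs over a Pochhammer contour around $y_i$ and $z_i$. Thus $Q^\mu_N$ is an $N(N-1)/2$-fold Euler integral, continued analytically to other values of $y$.

For the proof, let $R_w=\prod_j(t_{w(j)}-y_j)^{-1}$. Clearing denominators shows that
$$\frac{R_e-R_{s_{ij}}}{y_i-y_j}+\frac{R_e}{t_j-y_i}=\frac{R_{s_{ij}}}{t_i-y_i}=\frac{R_e}{t_i-y_j}-\frac{R_e-R_{s_{ij}}}{t_i-t_j}.$$
Summing over $j\ne i$ and relabelling the $y$'s, we find that $E$ solves (\ref{ker}) with exponent $-1-\nu$.

Since $\nu\sum_{x'}\Theta_{xx'}=\mu$, every solution of (\ref{ker}) is M\"obius covariant, in the sense that $Q\prod_x(dx)^{-\mu/2}$ is invariant. Conversely, a covariant function is a solution as soon as $\lim_{z_N\to\infty}z_N^{-\mu}Q$ satisfies (\ref{ker}) with the terms containing $z_N$ omitted. The right side of (\ref{rec}) is covariant, because the exponents add up to $\mu$ at each $z_i$ and $y_j$, and to $-2$ at each $t_i$. So it is enough to consider $F=\oint Q_{N-1}^{\mu+\nu}E^\infty\,d^{N-1}t$, where $E^\infty$ is $E$ with the factors containing $t_N$ omitted.

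Let $\Pi_{ij}$ be the projection of $\C[S_N]$ on the span of the $w$ with $w(j)=i$. The function $\phi=E^\infty$ of $t_1,\dots,t_{N-1}$ satisfies the hypothesis of (\ref{shift}) for the group $S_{N-1}$, with
$$T_i=\sum_{j\le N}y_j\Pi_{ij},\qquad\cA_i=-\nu-\nu\sum_{l\le N,\ l\ne i}s_{il}.$$
The conclusion of (\ref{shift}), with exponent $\mu+\nu$, gives the $z$-equations (\ref{ker}) for $F$. Next, $\nabla_j^yE^\infty=-\sum_{i<N}\Pi_{ij}\nabla_i^tE^\infty$. By (\ref{comm}) this implies $\nabla_j^yF=-\sum_{i<N}\Pi_{ij}\nabla_i^zF$, which gives the $y$-equations.

Finally put $t_i=y_i+\sigma_i(z_i-y_i)$. The right side of (\ref{rec}) becomes $\prod(z_i-y_i)^\mu$ times a holomorphic function. Its value at $y=z$ is a non-zero multiple of $c^{N-1}e$, where $c=\oint\sigma^{-\nu-1}(1-\sigma)^{\mu+\nu}d\sigma$. Up to a phase, Pochhammer's integral is
\begin{equation}
\oint\sigma^{a-1}(1-\sigma)^{b-1}d\sigma=\frac{4\pi^2}{\Gamma(1-a)\Gamma(1-b)\Gamma(a+b)}.\label{poch}
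\end{equation}
So $c\ne0$ unless $\nu$ is a negative integer, and (\ref{rec}) follows from the uniqueness in (i). For ${\rm Re}\,\nu<0$, the operation $c^{-1}\oint$ equals the normalized integral over a loop which starts and ends at $y_i$ and encircles $z_i$. By continuity in $\nu$, (\ref{rec}) holds at the negative integers with these loops as contours.

\subsection{Integral solutions}

Let $M$ be a system with $n\ge2$. Then $\lambda\notin\Q+\Q\nu$ by (\ref{fuchs}) and (\ref{gen}), so $Q^\lambda$ is defined. Let $\Psi^\flat$ be a solution of (\ref{kz}) for $M^\flat$, with components $\Psi^\flat_\bk\in M$. Its Euler transform is
\begin{equation}
\Psi(z)=\oint_{\mathcal C}Q^\lambda(z;y)\sum_{\bk\in\{1,\dots,m\}^N}\Psi_\bk^\flat(y)\prod_{i=1}^N\frac{dy_i}{y_i-a_{k_i}}.\label{euler}
\end{equation}
Here $\mathcal C$ is a closed cycle which avoids the singularities and on which all $Q_w^\lambda\Psi^\flat$ are single-valued.

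\vskip.1in
\noindent{\bf Theorem.} {\em Let $N\ge1$ and $\kappa\ne0$, and assume (\ref{gen}).

(a) For every system with $n\ge2$, the integral (\ref{euler}) solves (\ref{kz}).

(b) For every frame, the monodromy of (\ref{kz}) on $V^{\otimes N}$ is irreducible.

(c) For every frame, each solution of the boundary elliptic KZ equations (\ref{bkz}) has the form (\ref{subst}), where $\Psi$ is a linear combination of iterated integrals. These are obtained from (\ref{elem}) by shifts and at most $n-1$ transforms (\ref{euler}).}
\vskip.1in

We first prove (a). In any family put $T_i=\sum_ka_k\pi_{ik}$ and $\Delta_i=z_i-T_i$. Then (\ref{kz}) reads $\nabla_i\Psi=b_i\Delta_i^{-1}p_i\Psi$. On $W$ put
$$\cA_i=p_ib_i-\nu\sum_{j\ne i}s_{ij}.$$
Repeated use of (\ref{Q1}) gives
\begin{equation}
p_1\cdots p_N\,b_1=\cA_1\,p_2\cdots p_N,\qquad b_2\cdots b_N\,\cA_1=p_1\,b_1\cdots b_N,\label{pb}
\end{equation}
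and likewise for the other indices.

Let $\Psi$ solve (\ref{kz}), and put $\phi=\prod_i\Delta_i^{-1}\,p_1\cdots p_N\Psi$. With $\Delta'=\Delta_2\cdots\Delta_N$, the first identity (\ref{pb}) gives $\nabla_1(\Delta_1\Delta'\phi)=\cA_1\Delta'\phi$. Moving the transpositions to the right, we find
$$\nabla_1\Delta_1\Delta'=\Delta_1\Delta'\nabla_1+\Delta'-\Xi,\qquad\cA_1\Delta'=\Delta'\cA_1-\Xi,$$
with the same operator $\Xi=\nu\sum_{j>1}(T_j-T_1)\Delta'\Delta_j^{-1}s_{1j}$ in both. Hence
\begin{equation}
\Delta_i\nabla_i\phi=(\cA_i-1)\phi.\label{okubo}
\end{equation}

We apply this to the reflected family and to $\Psi^\flat(y)$. That family has the same $W$ and $T_i$, while $\cA_i^\flat=\cA_i-\lambda$ by (\ref{refl}). By (\ref{okubo}) and (\ref{shift}), the function
$$F(z)=\oint_{\mathcal C}Q^\lambda\prod_i(y_i-T_i)^{-1}\Psi^\flat\,d^Ny$$
satisfies $\Delta_i\nabla_iF=\cA_iF$. The integral (\ref{euler}) is $\Psi=b_1\cdots b_NF$. The second identity (\ref{pb}) now gives
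$$\nabla_1\Psi=b_1\Delta_1^{-1}\,b_2\cdots b_N\,\cA_1F=b_1\Delta_1^{-1}p_1\Psi.$$
The other indices are treated in the same way, which proves (a).

\subsection{Monodromy and completeness}

Consider any system and fix $k$. After a translation we may take $a_k=0$. In the region $|z_1|\ll\cdots\ll|z_N|\ll1$, the equations (\ref{kz}) have logarithmic poles in the coordinates $q_i$. Their residues at $q=0$ are $L_1+\cdots+L_i$, where
$$L_i=Y_{ik}+\nu\sum_{j<i}s_{ij}$$
are commuting operators.

All eigenvalues of $L_i$ lie in $\{0,\alpha_k\}+\nu\Z$. This is clear for $i=1$. With $s=s_{i,i+1}$ we have $L_{i+1}=sL_is+\nu s$. Let $v$ be a joint eigenvector of $L_i$ and $L_{i+1}$ with eigenvalues $\delta$ and $\delta'$. If $\delta'-\delta\ne0,\pm\nu$, then $sv-\nu v/(\delta'-\delta)$ is a non-zero eigenvector of $L_i$ with eigenvalue $\delta'$. The claim follows by induction.

Let $\gamma_i$ be the monodromy when $z_i$ encircles $0,z_1,\dots,z_{i-1}$. The $\gamma_i$ commute. Letting $z_1,\dots,z_{i-1}\to0$ shows that $\gamma_i$ has the same eigenvalues as $\exp(2\pi\sqrt{-1}L_i)$.

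Let $\cL\ne0$ be a space of solutions which is stable under the monodromy. Let $\cL_s\subset\cL$ be the sum of the joint generalized eigenspaces of $\gamma_1,\dots,\gamma_s$ whose exponents all lie in $\alpha_k+\nu\Z+\Z$. We claim that
\begin{equation}
\dim\cL_s=(d_k/n)^s\dim\cL.\label{count}
\end{equation}

Indeed, $\cL_s$ is preserved when $z_{s+1}$ moves outside a disc containing $0,z_1,\dots,z_s$, the other variables being fixed. The product of $\gamma_{s+1}$ and suitable loops around the $a_l$ with $l\ne k$, the $z_j$ with $j>s+1$, and $\infty$ is the identity. The exponents of these loops are $0$ or $\alpha_l$, $\pm\nu$, and $-\lambda$, respectively. Taking determinants on $\cL_s$ gives
$$\alpha_k\dim\cL_{s+1}+\sum_{l\ne k}m_l\alpha_l-\lambda\dim\cL_s\in\Z+\nu\Z$$
with integers $m_l$. By (\ref{fuchs}) and (\ref{gen}), the total coefficient of $\alpha_k$ must vanish. This proves (\ref{count}).

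By (\ref{num}), no prime divides $n$ and all the $d_k$. Since (\ref{count}) with $s=N$ holds for every $k$, the number $n^N$ divides $\dim\cL$. For $M=V^{\otimes N}$ this proves (b).

We next show that any non-zero monodromy-stable space $\cL^\flat$ of solutions for $M^\flat$ yields a non-zero integral (\ref{euler}). Choose $k$ with $d_k>0$. By (\ref{count}) we have $\cL_N^\flat\ne0$, and we take for $\Psi^\flat$ a joint eigenvector of the $\gamma_i$ in this space. The singularities are regular, so $\Psi^\flat$ is a product of powers times a convergent series in $y_1/y_2,\dots,y_{N-1}/y_N,y_N$. Let $v\prod_iy_i^{\delta_i}$ be its lexicographically lowest term. The equations give $L_i^\flat v=\delta_iv$, and hence $\delta_i\in\alpha_k-\lambda+\nu\Z$.

In any family, (\ref{Q1}) gives $b_1\cdots b_i\pi_{ik}p_i=L_ib_1\cdots b_{i-1}$ on the summand of $M_{\{1,\dots,i-1\}}$ with all indices equal to $k$. Therefore
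$$b_1^\flat\cdots b_N^\flat\,\pi_{1k}\cdots\pi_{Nk}\,p_1^\flat\cdots p_N^\flat\,v=L_1^\flat\cdots L_N^\flat v=\delta_1\cdots\delta_N\,v\ne0.$$
So the component $v_{(k,\dots,k)}$ of $v$ is non-zero.

Now take the cycle
\begin{equation}
\mathcal C:\quad y_i=z_i\eta_i,\qquad\eta_i\mbox{ on a Pochhammer contour around $0$ and $1$},\label{cycle}
\end{equation}
with all $q_i$ small. By (\ref{nest}), the integrand of (\ref{euler}) is $\prod_i\eta_i^{\delta_i}(1-\eta_i)^\lambda$ times a single-valued function, so the cycle is admissible. The expansion in $q$ converges uniformly on it. The lowest term of the integral is
$$v_{(k,\dots,k)}\prod_{i=1}^Nz_i^{\delta_i+\lambda}\oint\eta^{\delta_i-1}(1-\eta)^\lambda\,d\eta.$$
None of $\delta_i$, $\lambda$ and $\delta_i+\lambda$ is an integer, by (\ref{gen}). So this term is non-zero by (\ref{poch}).

Analytic continuation in $z$ deforms the cycle, and gives integrals of the same form (\ref{euler}). They span a non-zero monodromy-stable space of solutions for $M$. We start from (\ref{elem}) and repeat this step along the chain of shifts and reflections of subsection IV.1. At the end we have a non-zero monodromy-stable space of iterated integrals with values in $V^{\otimes N}$. By (b) it contains all solutions, which proves (c).

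\section{$XYZ$ and $\Z_n$ Gaudin magnets}

We now apply the theorem to the examples of section II.

\vskip.1in
\noindent{\bf (i) The $XYZ$ case and the $\Z_n$ case with $n+1$ parameters.}

For the frame (\ref{frame}) the $U_k$ are $n+1$ lines, in general position by (\ref{rigid}). Choose non-zero vectors $e_k\in U_k$ with $\sum_ke_k=0$. Then $M_\bk$ is spanned by $v_\bk=e_{k_1}\otimes\cdots\otimes e_{k_N}$, and $M^\flat$ is spanned by the array $(v_\bk)$. Since $n^\flat=1$, one transform is enough. Put
\begin{gather}
\lambda=\frac1n\Big(\sum_{k=1}^{n+1}\alpha_k+\frac{N-1}\kappa\Big),\qquad B(y)=\sum_{k=1}^{n+1}\frac{e_k}{y-a_k},\\
\chi(y)=\prod_{i<j}(y_i-y_j)^{1/\kappa}\prod_{i=1}^N\prod_{k=1}^{n+1}(y_i-a_k)^{\alpha_k-\lambda}.
\end{gather}
The solutions of (\ref{bkz}) are
\begin{multline}
\Psi^b(u)=\prod_{i<j}(z_i-z_j)^{-1/(n\kappa)}\,G_1(u_1)\cdots G_N(u_N)\\
\times\oint_{\mathcal C}dy_1\cdots dy_N\,\chi(y)\,Q^\lambda(z;y)\,B(y_1)\otimes\cdots\otimes B(y_N),\label{final}
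\end{multline}
where $z_j=z(u_j)$ and $Q^\lambda$ is given by (\ref{rec}). The cycle (\ref{cycle}), centred at any $a_k$, and its continuations in $z$ give the whole $n^N$-dimensional space of solutions. For $n=2$ this solves the boundary $XYZ$ equations with six independent boundary parameters $\xi_1,\xi_2,\xi_3,\alpha_1,\alpha_2,\alpha_3$.

\vskip.1in
\noindent{\bf (ii) The constant reflection.}

For even $n$ the dimensions are, after shifts, $(n/2,n/2,n/2,n/2-1)$, and $n^\flat=n-1$. For odd $n$ they all equal $(n-1)/2$, and $n^\flat=n-2$. In both cases the new dimensions are, after shifts, all equal to $(n^\flat-1)/2$. So $\lfloor n/2\rfloor$ transforms give all solutions of the equations of \cite{MMZ} at fixed $\tau$, for any four couplings obeying (\ref{gen}).

\section{Summary}

The boundary KZ equations of the $XYZ$ and $\Z_n$ Gaudin magnets have been mapped to rational equations attached to rigid configurations of subspaces, and their integrable boundary terms have been classified. An Euler transform with values in $\C[S_N]$ connects each of these systems to one with smaller $n$. It gives all solutions as integrals, for any number of sites and any $\kappa\ne0$, with no relation among the boundary parameters.

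The results are for the vector representation and for couplings obeying (\ref{gen}). We have not treated the remaining couplings, the dependence on $\tau$, or the spectrum of the Hamiltonians. The face-type equations contain a dynamical variable and are not covered by the theorem.

\end{document}
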